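\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,times}
\usepackage[title]{appendix}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Resource Allocation When Funding Shapes the Review:\\ A Sharp Bound on the Value of Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal funds a project for $T$ periods without transfers. The agent knows the project's characteristics and always wants a larger budget. Each period yields a noisy review whose distribution depends on the budget. Under regularity conditions, there are exactly two regimes. If reviews conducted at the ideal budget reveal what that budget should be, the optimal total loss stays bounded, whereas ignoring the agent costs at least order $\log T$. Otherwise the optimal loss is of order $\sqrt T$, and no mechanism improves asymptotically on ignoring the agent by more than a factor of $\sqrt2$. This factor is attained, for example when reviews measure output that is linear in funding. In that case every asymptotically optimal mechanism incurs a share $\sqrt s$ of its loss in the first fraction $s$ of the horizon, so early periods are worse for the principal than late ones.
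\end{abstract}

\newpage

\section{Introduction}

A foundation renews a laboratory's grant each year. Headquarters sets a division's budget each quarter. In both cases the recipient understands the project better than the funder does, and would like more money whatever he knows. The funder's protection is that results are reviewed. But the results depend on the budget she has granted. A review tells her how the project performs with the money it has, while her decision turns on how it would perform with more or less.

Liu \cite{Liu} shows how a review can be used to screen such a recipient when there are two periods and a binary signal that does not depend on funding. The threat of a later cut makes the recipient's report credible, and the funder does better before the review than after it. That paper leaves open what happens when funding affects the review.

This paper answers the question for long relationships. We determine how fast the funder's loss grows, how much of it screening can save, and, in the leading cases, when it is incurred.

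In our model, a principal chooses a budget in each of $T$ periods and suffers a quadratic loss around an ideal budget $a(\theta)$. The type $\theta$ may be multidimensional and is known only to the agent, who maximizes total funding. Each period generates a public review, which may be binary, multinomial, Poisson or Gaussian, among other forms. Its distribution depends on $\theta$ and on the current budget. The principal commits to a mechanism, which may be random and history dependent. We compare her optimal total loss $R_T$ with the loss $R_T^0$ that she incurs by ignoring the agent and learning optimally from reviews.

The comparison depends on one property. Call the ideal budget \emph{verifiable} if every small change in $\theta$ that moves it also moves the distribution of reviews at that budget. Theorem~\ref{thm:bounded} shows that $R_T$ is then bounded in $T$, although $R_T^0$ grows at least logarithmically. This holds even if distant types can imitate one another perfectly.

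If the ideal budget is not verifiable, the agent's knowledge is worth far less. Theorem~\ref{thm:root} identifies a constant $K>0$, computed from primitives, such that
\[
(\sqrt2-o(1))\,K\sqrt T\;\le\;R_T\;\le\;R_T^0\;\le\;(2+o(1))\,K\sqrt T .
\]
Thus an agent who knows everything about the project can save the principal at most $1-1/\sqrt2\approx29\%$ of her loss. This regime arises naturally when reviews measure the level of output and the budget should track its marginal return.

Theorem~\ref{thm:sharp} shows that the factor $\sqrt2$ is attained. The principal must distort funding for two reasons: to generate evidence, and to reward or punish the agent once she has it. A report lets one distortion do both jobs. She tosses a coin to decide whether to overfund or underfund the project slightly. She then widens the gap after good reviews and narrows it after bad ones. In particular, a good review can lower funding. The main difficulty is that this scheme invites large lies, and lies in several dimensions at once. We show that all of them can be deterred at negligible cost.

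Finally, Theorem~\ref{thm:timing} shows that whenever the lower bound is attained, the time profile of losses is pinned down. About $71\%$ of the loss falls in the first half of the relationship. The frontloading of information value in \cite{Liu} is therefore reversed.

Section~\ref{sec:model} sets out the model and the benchmark without reports. Section~\ref{sec:example} works through an example. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:conclusion} discusses what remains open. The Appendix contains the proofs.

\subsection{Related Literature}

The paper belongs to the literature on delegation \cite{AM,AB} and its dynamic versions \cite{Guo,Chen}. The closest papers are Liu \cite{Liu} and Boleslavsky and Lewis \cite{BL}, in which a committed principal uses later public signals to discipline a fully biased agent. The former has two periods and an exogenous review, and the latter has two types. Our results arise from combining a continuum of types with reviews that respond to funding. The principal must then decide which small lies to make detectable, and pay for it.

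A second literature studies how quickly statistical evidence restores efficiency in agency problems and repeated games \cite{HT,SW,FII}. Paying on the likelihood score goes back to Holmstr\"om \cite{Holm}. Variance bounds on incentives are central in Sugaya and Wolitzky \cite{SW}, and Liu, Wang, Ma and Li \cite{LWML} apply the Cram\'er--Rao inequality to contracts. Our lower bound starts from the same idea. What is new is that a single instrument both provides incentives and produces the evidence, which is the source of the constant $\sqrt2$. Our mechanisms also use two classical devices: sequential testing \cite{Wald}, and rare audits with scaled-up penalties \cite{Becker}. Dai, Blanchard and Jaillet \cite{DBJ} study audits without money in a setting where audits reveal values directly.

Finally, when there is no agent, it is well known that uninformative optimal actions force a loss of order $\sqrt T$. See \cite{BR,KZ} for pricing, \cite{ZS} for control, and \cite{Sharp} for recent work on sharp constants. Our benchmark is a result of this kind. It rests on Elfving's duality \cite{Elf} and the van Trees inequality \cite{GL}, and the comparison of Fisher information with loss follows Ziemann and Sandberg \cite{ZS}. Those lower bounds concern a learner who has only data. They do not cover a principal who can consult a fully informed agent.

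\section{Model}\label{sec:model}

A principal (she) funds the project of an agent (he) in periods $t=1,\dots,T$. The agent knows the type $\theta$, which lies in a compact convex set $\Theta\subset\R^d$ with nonempty interior. The prior has a positive $C^2$ density $f$ on $\Theta$. In period $t$ the principal chooses a budget $x_t\in[0,1]$. She loses $(x_t-a(\theta))^2$, where $a(\theta)\in(0,1)$ is the ideal budget. The agent's payoff is average funding, $\bar x=T^{-1}\sum_tx_t$.

At the end of period $t$, a public review $y_t$ is drawn. Given $\theta$ and the past, it has density $\exp\{\nu\cdot y-A(\nu)\}$ in a minimal exponential family. The parameter $\nu=\nu(x_t,\theta)$ lies in the interior of the natural parameter space. We take $\nu$ and $a$ to be real analytic on neighborhoods of $[0,1]\times\Theta$ and $\Theta$.

Let $\mu(x,\theta)$ and $\Sigma(x,\theta)$ be the mean and covariance of the review. The symbols $D$ and $\nabla$ denote derivatives in $\theta$, holding $x$ fixed. The Fisher information of a review and the cumulative score are
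\[
I(x,\theta)=D\mu^{\top}\Sigma^{-1}D\mu,\qquad
S_t=\sum_{i\le t}\bigl[D\mu^{\top}\Sigma^{-1}\bigr](x_i,\theta)\,\bigl(y_i-\mu(x_i,\theta)\bigr).
\]
The matrix $B(\theta)\equiv D\mu(a(\theta),\theta)$ describes what reviews detect at the ideal budget. We maintain two assumptions.

\begin{assumption}\label{as:id}
There are budgets $z_1,\dots,z_p$ such that $m(\theta)\equiv(\mu(z_j,\theta))_{j\le p}$ is injective on $\Theta$ and $Dm$ has rank $d$ on $\Theta$.
\end{assumption}

\begin{assumption}\label{as:rank}
The rank of $B(\theta)$ is constant on $\Theta$.
\end{assumption}

The first says that the principal could learn the type by varying the budget. The second rules out exceptional types at which reviews become less informative.

\subsection{Principal's optimization problem}

A policy chooses each $x_t$ as a measurable function of past reviews and a randomizing device. A mechanism assigns a policy to each report $r\in\Theta$, measurably in $r$. Let $W(r,\theta)$ be the expected value of $\bar x$ when type $\theta$ reports $r$. The mechanism is incentive compatible if
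\[
u(\theta)\equiv W(\theta,\theta)\ge W(r,\theta)\qquad\text{for all }r,\theta\in\Theta.\tag{IC}
\]
The agent receives no further private information, so the revelation principle justifies a single initial report. Participation is automatic because budgets are nonnegative.

Under truthful reporting, write
\[
\ell_t=\E\,(x_t-a(\theta))^2,\qquad L_t=\ell_1+\dots+\ell_t,
\]
where the expectation includes the prior. The optimal loss $R_T$ is the infimum of $L_T$ over incentive compatible mechanisms.

Call $\phi:\Theta\to\R^d$ a \emph{test field} if it is smooth and has compact support in the interior of $\Theta$. Our lower bounds use only the following consequence of (IC).

\begin{lemma}\label{lem:IC}
For each test field $\phi$ there is a constant $C_\phi$ such that, for every $T$ and every incentive compatible mechanism,
\[
\sum_{t=1}^T\E\bigl[(x_t-a(\theta))\,\phi(\theta)\cdot S_{t-1}\bigr]\;\ge\;T\,\E[\phi\cdot\nabla a]-C_\phi\sqrt{TL_T}.
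\]
\end{lemma}

If funding is to track the ideal budget, then a type who deserves more must be able to earn more through his reviews. Funding errors must therefore covary with the score.

\subsection{The Report-Free Benchmark}

Let $R_T^0$ be the infimum of $L_T$ over mechanisms that ignore the report. These satisfy (IC), so $R_T\le R_T^0$.

\begin{definition}
The ideal budget is \emph{verifiable} if $\nabla a(\theta)\cdot\phi=0$ for all $\theta\in\Theta$ and all $\phi\in\ker B(\theta)$.
\end{definition}

To measure the failure of verifiability, define
\begin{gather*}
\Phi(\theta)=\bigl\{\phi\in\R^d:\ \phi^{\top}I(x,\theta)\phi\le(x-a(\theta))^2\ \text{ for all }x\in[0,1]\bigr\},\\
k(\theta)=\max_{\phi\in\Phi(\theta)}\nabla a(\theta)\cdot\phi,\qquad K=\E\,k(\theta).
\end{gather*}
The set $\Phi(\theta)$ consists of the directions in which each unit of information costs at least one unit of loss. The index $k(\theta)$ is the largest change in the ideal budget along such a direction.

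\begin{lemma}\label{lem:K}
$K$ is finite, and $K=0$ if and only if the ideal budget is verifiable.
\end{lemma}

\begin{proposition}[Learning without reports]\label{prop:bench}\
\begin{enumerate}[(i)]
\item $\limsup_T R_T^0/\sqrt T\le2K$.
\item If $a$ is not constant, then $R_T^0\ge c\log T$ for some $c>0$.
\item If $\rank D\mu(x,\theta)\le\rank B(\theta)$ for all $x$ and $\theta$, then $R_T^0/\sqrt T\to2K$.
\end{enumerate}
\end{proposition}

The rank condition in (iii) holds whenever reviews are scalar and $B\ne0$. Part (i) reflects a familiar trade-off. Experiments that cost $N$ leave an estimate of the ideal budget with variance about $k^2/N$. The total loss is then $N+Tk^2/N$, whose minimum is $2k\sqrt T$.

\section{Example}\label{sec:example}

Suppose the review is the project's output,
\[
y_t=\alpha+\beta x_t+\sigma\varepsilon_t,\qquad\varepsilon_t\sim N(0,1),
\]
where $\sigma>0$ is known and $\beta\in(0,1)$. The principal values output net of a funding cost $x_t^2/2$. Her ideal budget is then the marginal return $\beta$, and her loss is proportional to $(x_t-\beta)^2$. The baseline $\alpha$ has no bearing on her decision.

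\begin{proposition}[Linear output]\label{prop:example}\
\begin{enumerate}[(i)]
\item If $\alpha$ is publicly known and $\theta=\beta$, then $R_T$ is bounded and $R_T^0\ge c\log T$.
\item If $\theta=(\alpha,\beta)$, then for every prior allowed by the model,
\[
R_T\sim\sigma\sqrt{2T},\qquad R_T^0\sim2\sigma\sqrt T .
\]
\end{enumerate}
\end{proposition}

In case (i), an agent who exaggerates $\beta$ promises output that he cannot deliver. In case (ii), he can exaggerate $\beta$ and understate $\alpha$ by just enough to predict output correctly at the budget he requests. Private information about a payoff-irrelevant parameter thus removes most of the power of screening.

To expose this lie, the principal must depart from the requested budget. Take $\sigma=1$, and measure time by $s=t/T$. Suppose she funds the reported $\beta$ plus $T^{-1/4}\xi_s$. Let $Z_s$ be cumulative output in excess of the agent's forecast, divided by $\sqrt T$. The evidence that the true return exceeds the reported one is $M_s=\int_0^s\xi\,dZ$. The core of our mechanism is a discrete version of the rule
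\[
\xi_s=\frac{M_s}{\sqrt{2s}},
\]
started from a small perturbation with a random sign.

Under this rule, $dM_s=M_s\,dZ_s/\sqrt{2s}$. An overfunded project that beats its forecast appears to use money well, so it receives still more. An underfunded project that beats its forecast appears not to need the money, so it receives still less. Each adjustment responds to past evidence and also serves as the next experiment. Under truthful reporting $\E M_s^2$ grows like $\sqrt s$, so the flow loss $\E\xi_s^2$ declines like $1/\sqrt s$.

\section{Main Results}\label{sec:main}

We first establish the two regimes. We then show that the bound on the value of screening is sharp, and finally we describe the timing of losses.

\subsection{Two regimes}

\begin{theorem}\label{thm:bounded}
If the ideal budget is verifiable, then $\sup_TR_T<\infty$.
\end{theorem}

By Proposition~\ref{prop:bench}(ii), $R_T/R_T^0\to0$ in this regime unless $a$ is constant. Verifiability is only a local condition, so a distant type may produce exactly the promised reviews at the requested budget. The mechanism excludes such types by an initial sequential audit, whose expected length is bounded for an approximately truthful agent. It then grants the request for half of the horizon. In the second half, it cuts the budget in proportion to the agent's forecast error.

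\begin{theorem}\label{thm:root}
If the ideal budget is not verifiable, then $K>0$ and
\[
\sqrt2\,K\le\liminf_{T\to\infty}\frac{R_T}{\sqrt T}\le\limsup_{T\to\infty}\frac{R_T^0}{\sqrt T}\le2K .
\]
In particular, $\liminf_TR_T/R_T^0\ge1/\sqrt2$.
\end{theorem}

To see where the lower bound comes from, choose $\phi(\theta)\in\Phi(\theta)$ with $\E[\phi\cdot\nabla a]$ close to $K$. The evidence available in period $t$ has been paid for by earlier losses, in the sense that $\E(\phi\cdot S_{t-1})^2\le L_{t-1}$. Period $t$ therefore contributes at most $\sqrt{\ell_tL_{t-1}}$ to the left side of Lemma~\ref{lem:IC}. These contributions sum to at most $L_T\sqrt{T/2}$, and they must reach about $TK$.

When $d=1$ and reviews respond to quality at the ideal budget, Theorem~\ref{thm:bounded} applies. With binary reviews and $d\ge2$, verifiability requires $\nabla a$ to be proportional to the gradient of the success probability at every type. Apart from this knife-edge case, Theorem~\ref{thm:root} applies.

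\begin{remark}
Incentive compatibility does not involve the principal's loss. The orders of growth in both theorems therefore hold for any loss that lies between two positive multiples of $(x-a(\theta))^2$.
\end{remark}

\subsection{Attaining the bound}

Let $B_1(\theta)\equiv\partial_xD\mu(a(\theta),\theta)$, which describes what a small change in the budget reveals. The analogue of $k$ for small experiments is
\[
k_0(\theta)=\sup\bigl\{\nabla a(\theta)\cdot\phi:\ B(\theta)\phi=0,\ \ |\Sigma(a(\theta),\theta)^{-1/2}B_1(\theta)\phi|\le1\bigr\}.
\]
Put $K_0=\E\,k_0(\theta)$. Letting $x\to a(\theta)$ in the definition of $\Phi(\theta)$ shows that $k\le k_0$. Equality means that small experiments buy information as cheaply as large ones.

\begin{theorem}\label{thm:sharp}
Suppose that, for every $\theta$, $B_1(\theta)$ is injective on $\ker B(\theta)$ and $k_0(\theta)>0$. Then
\[
\limsup_{T\to\infty}R_T/\sqrt T\le\sqrt2\,K_0 .
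\]
If also $K_0=K$, then $R_T/\sqrt T\to\sqrt2\,K$.
\end{theorem}

The mechanism runs the rule of Section~\ref{sec:example} and adds three safeguards. A short audit deters gross lies. A rare, longer audit imposes a steep quadratic penalty on errors in the reported type. A mild quadratic penalty applies to errors in the forecast of reviews.

The random sign explains why the last penalty can be mild. An agent who misstates only the level of reviews changes the size of the funding gap, but the gap still averages to zero. He gains only by combining this lie with a lie about the return to funding, and the rare audit makes that combination unprofitable.

The condition $K_0=K$ holds in Proposition~\ref{prop:example}(ii). It also holds in the following two cases.
\begin{itemize}
\item Quality is scalar, $a(\theta)=\theta$, and the review is the principal's own noisy payoff, $y=-(x-\theta)^2+\sigma\varepsilon$. Here $B=0$ and $k=k_0=\sigma/2$, so $R_T\sim\sigma\sqrt{T/2}$.
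\item The type is $(\alpha,\beta)$, $a=\beta$, and the review is binary with success probability $\sin^2(\alpha+\beta x)$, where $\alpha+\beta x\in(0,\pi/2)$. Here $I=4(1,x)^{\top}(1,x)$ and $k=k_0=1/2$, so $R_T/R_T^0\to1/\sqrt2$.
\end{itemize}
The bounds can be close even when $K_0\neq K$. Suppose instead that the success probability is $\mu=\alpha+\beta x$ and stays in $[0.3,0.7]$. Then $k=\min_x\sqrt{\mu(1-\mu)}$ and $k_0\le1/2$, so Theorems~\ref{thm:root} and~\ref{thm:sharp} determine the loss to within $10\%$.

\subsection{The timing of losses}

\begin{theorem}\label{thm:timing}
Suppose $K>0$ and $R_T/\sqrt T\to\sqrt2K$. Every sequence of incentive compatible mechanisms with $L_T/R_T\to1$ satisfies
\[
L_{\lfloor sT\rfloor}/L_T\longrightarrow\sqrt s\qquad\text{for every }s\in(0,1).
\]
\end{theorem}

In \cite{Liu}, evidence arrives free of charge. Funding is distorted in response to it, and so losses rise over time. Here a distortion also produces evidence, which is more useful the more periods remain. Asymptotically optimal mechanisms therefore place their largest losses at the start.

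\section{Conclusion}\label{sec:conclusion}

When funding shapes the review, the value of an informed but biased agent depends on whether his request can be checked while it is being granted. If it can, screening keeps the total loss bounded. If it cannot, screening improves on learning from reviews by a factor of at most $\sqrt2$, and this factor cannot be lowered.

Our results concern long horizons, and they do not describe the exact optimum for a fixed $T$. Three further questions remain open. When $K<K_0$, we bound the leading constant but do not determine it. When Assumption~\ref{as:rank} fails, we do not classify the possible growth rates. We also do not treat an agent who is himself uncertain about the project.

\begin{appendices}
\section{Proofs of Results}

Throughout, $C$ and $c$ are positive constants that may change from line to line. They do not depend on $T$, $\theta$ or $r$, and $O(\cdot)$ is uniform in the same sense. In all constructions $T$ is taken sufficiently large. Put $b=\frac12\min_\Theta a$.

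The parameter $\nu$ stays in a compact subset of the interior of the natural parameter space. The mean $\bar y$ of $N$ reviews at a fixed budget therefore satisfies
\begin{equation}\label{eq:tails}
\E|\bar y-\mu|^4\le CN^{-2},\qquad\Pr(|\bar y-\mu|>v)\le Ce^{-cNv^2}\quad(0<v\le1).
\end{equation}
A \emph{round} consists of $p$ periods funded at $z_1,\dots,z_p$. Its vector of reviews has mean $m(\theta)$, and averages over $N$ rounds also satisfy \eqref{eq:tails}. Assumption~\ref{as:id} and compactness give $|m(\theta)-m(r)|\ge c|\theta-r|$.

To construct mechanisms, we fix a finite set $\Theta_T\subset\Theta$ within distance $1/T$ of every type and offer one policy for each $r\in\Theta_T$. Assign to each type a policy that maximizes his payoff, breaking ties by a fixed order. This defines a direct mechanism that satisfies (IC) exactly. It then suffices to bound the loss at each type's \emph{chosen report}. We compare this report with his \emph{nearest report} in $\Theta_T$.

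\subsection{Proof of Lemma \ref{lem:IC}}

\begin{proof}
Fix $r$. The policy does not depend on the true type, so the $\theta$-gradient of the log-likelihood of a history is $S_T$. Given $\theta$, the process $S_t$ is a martingale with mean zero, and $x_t$ is chosen before $y_t$ is drawn. Differentiating under the integral gives
\[
T\,\nabla_\theta W(r,\theta)=\sum_t\E_{r,\theta}[x_tS_T]=\sum_t\E_{r,\theta}\bigl[(x_t-a(\theta))S_{t-1}\bigr].
\]
For fixed $T$ this is bounded uniformly in $r$. Hence $u=\max_rW(r,\cdot)$ is Lipschitz. At almost every $\theta$, the function $u-W(\theta,\cdot)$ is differentiable and attains an interior minimum, so $\nabla u(\theta)$ equals the gradient above at $r=\theta$. The sum in the lemma therefore equals
\[
T\,\E[\phi\cdot\nabla u]=T\,\E[\phi\cdot\nabla a]-T\int_\Theta(u-a)\dv(f\phi)\,d\theta .
\]
Jensen's inequality gives $\E(u-a)^2\le L_T/T$. Since $f$ is bounded away from zero, the last term is at most $C_\phi\sqrt{TL_T}$ in absolute value.
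\end{proof}

\subsection{Proof of Lemma \ref{lem:K}}

For $z\in[0,1]$, let $\Phi(\theta,z)$ be the set of $\phi$ with $\phi^{\top}I(x,\theta)\phi\le(x-z)^2$ for all $x\in[0,1]$. Thus $\Phi(\theta)=\Phi(\theta,a(\theta))$. We prove Lemma~\ref{lem:K} together with the following approximation.

\begin{lemma}\label{lem:field}
For every $\varepsilon>0$ there is a test field with $\phi(\theta)\in\Phi(\theta)$ for all $\theta$ and $\E[\phi\cdot\nabla a]\ge K-\varepsilon$. Under the rank condition of Proposition~\ref{prop:bench}(iii), one can take $\phi(\theta)=\phi(\theta,a(\theta))$, where $\phi(\theta,z)\in\Phi(\theta,z)$ is smooth and vanishes for $\theta$ outside a compact subset of the interior of $\Theta$.
\end{lemma}

\begin{proof}
The set $\Phi(\theta,z)$ is convex, contains $0$, and lies in $\ker D\mu(z,\theta)$. By Assumption~\ref{as:id} it is uniformly bounded, and its graph is closed. Hence $k$ is bounded and upper semicontinuous.

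For $\phi\in\ker D\mu(z,\theta)$, we have
\[
D\mu(x,\theta)\phi=(x-z)Q\phi,\qquad Q=\int_0^1\partial_xD\mu(z+v(x-z),\theta)\,dv .
\]
Such a $\phi$ belongs to $\Phi(\theta,z)$ if and only if
\begin{equation}\label{eq:norm}
\max_{x\in[0,1]}\bigl|\Sigma(x,\theta)^{-1/2}Q\phi\bigr|\le1 .
\end{equation}
The left side is continuous in $(\theta,z,\phi)$. In particular, $\Phi(\theta)$ contains a neighborhood of $0$ in $\ker B(\theta)$. So $k(\theta)>0$ exactly when $P(\theta)\nabla a(\theta)\ne0$, where $P(\theta)$ is the orthogonal projection onto $\ker B(\theta)$. By Assumption~\ref{as:rank}, $P$ is smooth. The set where $k>0$ is thus relatively open, and it has positive probability if it is nonempty. This proves Lemma~\ref{lem:K}.

Next, fix an interior $\theta_0$ and a maximizer $\phi_0\in\Phi(\theta_0)$. By \eqref{eq:norm}, the field $(1-\varepsilon)P(\theta)\phi_0$ lies in $\Phi(\theta)$ near $\theta_0$. By upper semicontinuity, its inner product with $\nabla a(\theta)$ is at least $k(\theta)-C\varepsilon$ near $\theta_0$. Cover a compact interior set of probability $1-\varepsilon$ by finitely many such neighborhoods. Combine the local fields using smooth nonnegative weights whose sum is at most one and equals one on that set. Convexity keeps the result in $\Phi(\theta)$, and its value is at least $K-C\varepsilon$.

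Under the rank condition, $D\mu(z,\theta)$ has constant rank for $z$ near $a(\theta)$, because rank is lower semicontinuous. Repeat the construction with the projection onto $\ker D\mu(z,\theta)$, and multiply by a smooth cutoff in $z-a(\theta)$ with small support.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bench}}

\begin{proof}
\emph{Part (i).} A \emph{design} $e$ is a finite list of budgets $x_j$ with weights $n_j>0$ that includes $z_1,\dots,z_p$. The matrix $I_e(\theta)=\sum_jn_jI(x_j,\theta)$ is positive definite. Define the continuous function
\[
c_e(\theta)=\sum_jn_j(x_j-a(\theta))^2+\nabla a(\theta)^{\top}I_e(\theta)^{-1}\nabla a(\theta).
\]
We claim that $\inf_ec_e(\theta)\le2k(\theta)$. Fix $\theta$. For $v\in\R^d$, let $\|v\|_*$ be the infimum of
\[
\sum_j|x_j-a(\theta)|\,\bigl(w_j^{\top}\Sigma(x_j,\theta)w_j\bigr)^{1/2}
\]
over finite representations $v=\sum_jD\mu(x_j,\theta)^{\top}w_j$. By Assumption~\ref{as:id}, this is a finite seminorm. A linear functional $\phi$ is dominated by it exactly when $\phi\in\Phi(\theta)$. The Hahn--Banach theorem therefore gives $\|\nabla a(\theta)\|_*=k(\theta)$.

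For any representation of $\nabla a(\theta)$, add the budgets $z_j$ with $w_j=0$. The Cauchy--Schwarz inequality gives
\[
\nabla a^{\top}I_e^{-1}\nabla a\le\sum_jw_j^{\top}\Sigma(x_j,\theta)w_j/n_j .
\]
Taking the infimum over each $n_j$ proves the claim. The infimum over designs is unchanged on a countable dense family. By dominated convergence, for each $\varepsilon>0$ there is a finite family with $\E\min_ec_e(\theta)\le2K+\varepsilon$.

The policy first runs $\lceil T^{1/3}\rceil$ rounds. Let $r\in\Theta_T$ minimize the distance from $m(r)$ to their average, so that $\E|r-\theta|^4=O(T^{-2/3})$. The policy selects the design in the finite family that minimizes $c_e(r)$. It funds each $x_j$ for $\lceil n_j\sqrt T\rceil$ periods and observes mean reviews $\bar y_j$. In all remaining periods it funds the projection onto $[0,1]$ of
\[
\hat a=a(r)+\sum_jw_j\cdot\bigl(\bar y_j-\mu(x_j,r)\bigr),\qquad
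w_j=n_j\bigl[\Sigma^{-1}D\mu\bigr](x_j,r)\,I_e(r)^{-1}\nabla a(r).
\]
Given $r$ and $\theta$, the bias of $\hat a$ is $O(|r-\theta|^2)$. Its variance is at most
\[
T^{-1/2}\bigl[\nabla a(r)^{\top}I_e(r)^{-1}\nabla a(r)+O(|r-\theta|)\bigr].
\]
Adding the cost of the experiments, the total loss is at most
\[
\sqrt T\,\E\bigl[\min_ec_e(r)+O(|r-\theta|)\bigr]+O(T^{1/3})\le(2K+\varepsilon+o(1))\sqrt T .
\]

\emph{Part (ii).} Choose a test field with $\E[\phi\cdot\nabla a]>0$. Since $x_t$ depends only on the history, integration by parts in $\theta$ gives
\[
\E[\phi\cdot\nabla a]=\E\bigl[(x_t-a)(\dv\phi+\phi\cdot\nabla\log f+\phi\cdot S_{t-1})\bigr].
\]
The second factor has second moment at most $Ct$. Hence $\ell_t\ge c/t$.

\emph{Part (iii).} Consider report-free policies with $L_T=O(\sqrt T)$. Write $L_T=V_1+V_2$, where
\[
V_1=\E\sum_t(x_t-\bar x)^2,\qquad V_2=T\,\E(\bar x-a)^2 .
\]
Fix a complete history. Let $\psi(\theta)$ be $f(\theta)$ times its likelihood, and let $\phi=\phi(\theta,\bar x)$ be the field of Lemma~\ref{lem:field}. Put $\Gamma=\dv(\psi\phi)/\psi$. Integrate by parts in $\theta$, once for the first identity below and twice for the second, and then integrate over histories:
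\[
\E[\phi\cdot\nabla a]=\E[(\bar x-a)\Gamma],\qquad
\E\,\Gamma^2=\E\bigl[\tr((D\phi)^2)-\phi^{\top}(\nabla^2\log\psi)\phi\bigr].
\]
Here $\nabla^2\log\psi=\nabla^2\log f-\sum_tI(x_t,\theta)+N_T$, where
\[
N_T=\sum_t\sum_i\bigl(y_t-\mu(x_t,\theta)\bigr)_i\,\nabla^2\nu_i(x_t,\theta).
\]
Given $\theta$, this has mean zero and second moment $O(T)$. Thus $\E[\phi^{\top}N_T\phi]$ would vanish if $\bar x$ were replaced by $a(\theta)$ in $\phi$. Since $\E(\bar x-a)^2=O(T^{-1/2})$, Cauchy--Schwarz gives $\E[\phi^{\top}N_T\phi]=O(T^{1/4})$. Also, $\phi\in\Phi(\theta,\bar x)$ implies $\E\sum_t\phi^{\top}I(x_t,\theta)\phi\le V_1$. Therefore
\[
K-\varepsilon-O(T^{-1/4})\le\E[\phi\cdot\nabla a]\le\sqrt{\frac{V_2}{T}\bigl(V_1+O(T^{1/4})\bigr)}\le\frac{L_T+O(T^{1/4})}{2\sqrt T}.
\]
Let $T\to\infty$ and then $\varepsilon\to0$, and combine the result with part (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounded}}

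\begin{proof}
Put $d(r,\theta)=|\mu(a(r),\theta)-\mu(a(r),r)|$.

\medskip\noindent\emph{Step 1: A local inequality.} We show that there are $\rho,C_0>0$ such that
\begin{equation}\label{eq:local}
|a(\theta)-a(r)|\le C_0\,d(r,\theta)\qquad\text{whenever }|\theta-r|\le\rho .
\end{equation}
By verifiability, appending the row $\nabla a^{\top}$ to $B$ does not raise its rank on $\Theta$. The larger minors are analytic and vanish on $\Theta$, so they vanish on a neighborhood of it. On a possibly smaller neighborhood, $B$ therefore has constant rank and $\nabla a\perp\ker B$.

There the map $\Psi(\theta)=(a(\theta),\mu(a(\theta),\theta))$ satisfies $\ker D\Psi=\ker B$. By the constant rank theorem, each point of $\Theta$ has a coordinate box $(\zeta,\zeta')$ in which $\Psi$ depends only on $\zeta$ and the $\zeta'$-directions span $\ker B$. Given $r$ and $\theta$ in a small such box, let $\tilde r$ have coordinates $(\zeta(r),\zeta'(\theta))$. Then $\Psi(\tilde r)=\Psi(r)$. Since $B$ is injective on the $\zeta$-directions, Taylor's theorem at $\tilde r$ gives
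\[
d(r,\theta)=|\mu(a(\tilde r),\theta)-\mu(a(\tilde r),\tilde r)|\ge c|\zeta(\theta)-\zeta(r)|\ge c'|a(\theta)-a(r)| .
\]
Compactness yields \eqref{eq:local}. Shrink $\rho$ so that $|\theta-r|\le\rho$ also implies $|a(\theta)-a(r)|\le b/4$.

\medskip\noindent\emph{Step 2: The menu.} Let $\Lambda=4C_0$. Choose $\delta\in(0,1)$ so that $|m(\theta)-m(r)|<2\delta$ implies $|\theta-r|\le\rho$. Let $\hat m_n$ be the average of the first $n$ rounds. By \eqref{eq:tails}, we can choose $n_0$ with
\[
\sum_{n\ge n_0}\Pr{}_\theta\bigl(|\hat m_n-m(\theta)|>\delta/4\bigr)\le\min\{b,1/10\}\qquad\text{for all }\theta .
\]
After report $r$, the principal runs rounds. The agent passes at the first $n\in[n_0,\sqrt T]$ with $|\hat m_n-m(r)|\le\delta$. If there is no such $n$, he fails and receives zero thereafter. Let $F$ be the event $|\hat m_{n_0}-m(r)|>\delta/2$.

After a pass, she funds $a(r)$ for $\lfloor T/2\rfloor$ periods and observes the mean review $\bar y$. In the remaining periods she funds $\max\{a(r)-\Pi,0\}$, where
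\[
\Pi=\Lambda\,|\bar y-\mu(a(r),r)|+\Lambda'T^{-1/2}\mathbf 1_F .
\]
The constant $\Lambda'$ is chosen below. After a failure, define $\bar y$ by an independent auxiliary sample. Then
\[
\bar x=\mathbf 1_{\rm pass}\bigl(a(r)-\tfrac12\min\{\Pi,a(r)\}\bigr)+O(T^{-1/2}),
\]
with an error bound independent of $\Lambda'$.

\medskip\noindent\emph{Step 3: The chosen report.} At the nearest report, failure has probability at most $Ce^{-c\sqrt T}$ and $\Pr(F)\le1/10$. Hence
\begin{equation}\label{eq:near}
W\ge a(\theta)-(C_1+\Lambda'/20)\,T^{-1/2},
\end{equation}
where $C_1$ does not depend on $\Lambda'$. A report with $|m(\theta)-m(r)|\ge2\delta$ passes with probability at most $b$. It yields at most $b+O(T^{-1/2})$, and so it is not chosen.

Any other report has $|\theta-r|\le\rho$, and Step 1 gives $|a(r)-a(\theta)|\le\frac14\min\{\Lambda d,b\}$, where $d=d(r,\theta)$. Since $a(r)\ge2b$,
\[
\min\{\Pi,a(r)\}\ge\min\{\Lambda|\bar y-\mu(a(r),r)|,b\}+\Lambda'T^{-1/2}\mathbf 1_F .
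\]
The first term on the right has mean at least $\min\{\Lambda d,b\}-CT^{-1/2}$. Enlarging $C_1$ if necessary, we obtain
\begin{equation}\label{eq:other}
W\le a(\theta)-\tfrac14\min\{\Lambda d,b\}+\bigl(C_1-\tfrac12\Lambda'\Pr(F)\bigr)T^{-1/2}.
\end{equation}
Take $\Lambda'=6C_1$. If $|m(\theta)-m(r)|>3\delta/4$, then $\Pr(F)\ge9/10$, and \eqref{eq:other} falls below \eqref{eq:near}. The chosen report therefore has $|m(\theta)-m(r)|\le3\delta/4$. The same comparison gives $d=O(T^{-1/2})$.

\medskip\noindent\emph{Step 4: The loss.} At the chosen report, the agent has not passed by round $n$ with probability at most $Ce^{-cn}$. The audit thus costs $O(1)$ in expectation, and failure costs at most $CTe^{-c\sqrt T}$. By \eqref{eq:local} and \eqref{eq:tails}, each other period costs at most $\E(|a(r)-a(\theta)|+\Pi)^2=O(1/T)$. The total is bounded uniformly in $\theta$ and $T$.
\end{proof}

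\subsection{Proof of Theorem \ref{thm:root}}

\begin{proof}
Lemma~\ref{lem:K} gives $K>0$, and Proposition~\ref{prop:bench}(i) gives the upper bound. For the lower bound, take $\phi$ from Lemma~\ref{lem:field} and any incentive compatible mechanism. Orthogonality of martingale increments gives
\[
\E(\phi\cdot S_t)^2=\sum_{i\le t}\E\bigl[\phi^{\top}I(x_i,\theta)\phi\bigr]\le L_t .
\]
Also $2\ell_tL_{t-1}\le L_t^2-L_{t-1}^2$. For $0\le t_0<t_1\le T$, two applications of Cauchy--Schwarz yield
\begin{equation}\label{eq:CS}
\sum_{t=t_0+1}^{t_1}\E\bigl[(x_t-a)\,\phi\cdot S_{t-1}\bigr]\le\sum_{t=t_0+1}^{t_1}\sqrt{\ell_tL_{t-1}}\le\sqrt{\tfrac12(t_1-t_0)\bigl(L_{t_1}^2-L_{t_0}^2\bigr)} .
\end{equation}
With $t_0=0$ and $t_1=T$, Lemma~\ref{lem:IC} gives
\[
K-\varepsilon\le\frac{L_T}{\sqrt{2T}}+C_\phi\sqrt{\frac{L_T}{T}} .
\]
The same inequality holds for the infimum $R_T$. Since $R_T=O(\sqrt T)$, the last term vanishes as $T\to\infty$. Let $\varepsilon\to0$.
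\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:root}. To prove the first, note that $k_0(\theta)$ maximizes a nonzero linear functional over an ellipsoid in $\ker B(\theta)$. The maximizer $\phi^*(\theta)$ is unique, and it is continuous by Assumption~\ref{as:rank}. Put
\[
w(\theta)=\Sigma(a(\theta),\theta)^{-1}B_1(\theta)\phi^*(\theta),\qquad\lambda(\theta)=\sqrt{k_0(\theta)} .
\]
The constraint and the first-order condition give
\begin{equation}\label{eq:w}
w^{\top}\Sigma w=1,\qquad\nabla a\cdot h=\lambda^2\,w\cdot B_1h\quad\text{for all }h\in\ker B .
\end{equation}

\medskip\noindent\emph{Step 1: A Gaussian scheme.} For an integer $J$, put $\Delta=1/(J+2)$. Let $\iota$ be a fair random sign, and let $Z_1,\dots,Z_J$ be $N(0,\Delta)$ variables, all independent. A \emph{scheme} is a sequence $\xi_j=\iota\,\chi_j(Z_1,\dots,Z_{j-1})$ with each $\chi_j$ continuous. Write $M_j=\sum_{i\le j}\xi_iZ_i$ and $\bar\xi=\Delta\sum_j\xi_j$. We claim that for every $\varepsilon>0$ there is a bounded scheme with
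\begin{equation}\label{eq:scheme}
\E[\bar\xi M_J]=1,\qquad\Delta\sum_j\E\xi_j^2\le\sqrt2+\varepsilon .
\end{equation}

Start with $\xi_1=\iota\Delta^{-1/2}$ and $\xi_j=c_jM_{j-1}$ for $j\ge2$, choosing $c_j>0$ so that $\E M_j^2=\sqrt j$. This is a scheme, and $\Delta\E\xi_j^2=\sqrt j-\sqrt{j-1}$. Thus $\Delta\sum_j\E\xi_j^2=\sqrt J$, while
\[
\E[\bar\xi M_J]=\Delta\sum_{j=2}^J\E[\xi_jM_{j-1}]=\sqrt\Delta\sum_{j=2}^J\Bigl(\sqrt{j(j-1)}-(j-1)\Bigr)^{1/2}\sim\sqrt{J/2}.
\]
The ratio of these two quantities tends to $\sqrt2$. Fix a large $J$ and truncate each polynomial $\chi_j$ at a large level. By dominated convergence, the ratio changes arbitrarily little. Both quantities are quadratic in the scale of the scheme, so rescaling gives \eqref{eq:scheme}.

Now let $G(\eta,\gamma)$ be the mean of $\bar\xi$ when $Z_j$, given $\iota$ and the past, is distributed as $N(\Delta(\gamma+\eta\xi_j),\Delta)$. The function $G$ is smooth, since the scheme is bounded. Differentiating the likelihood gives
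\[
\partial_\eta G=\E_{\eta,\gamma}\Bigl[\bar\xi\sum_j\xi_j\bigl(Z_j-\Delta(\gamma+\eta\xi_j)\bigr)\Bigr].
\]
This is bounded on $\R^2$ and equals $1$ at the origin. When $\eta=0$, the sign $\iota$ is independent of the $Z_j$, so $G(0,\gamma)=0$ for every $\gamma$. Moreover, $|\partial_\eta G-1|\le C(|\eta|+|\gamma|)$, by smoothness near the origin and by boundedness elsewhere. Integrating in $\eta$ gives
\begin{equation}\label{eq:G}
|G(\eta,\gamma)-\eta|\le C|\eta|\,(|\eta|+|\gamma|)\qquad\text{on }\R^2 .
\end{equation}

\medskip\noindent\emph{Step 2: The menu.} Fix $\kappa,\Lambda>0$ and $q\in(0,1)$. Let $H=\lfloor\Delta(T-T^{2/3})\rfloor$. Divide the last $(J+2)H$ periods into blocks $0,\dots,J+1$ of length $H$. The two audits below take place before these blocks, and any unused earlier periods are funded at $a(r)$. After report $r$, the policy proceeds as follows.
\begin{enumerate}[(a)]
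\item Run $\lceil T^{1/3}\rceil$ rounds. If their average is farther than $T^{-1/8}$ from $m(r)$, the agent fails and receives zero thereafter.
\item With probability $q$, run $\lceil q^{-3/4}\sqrt T\rceil$ more rounds, with average $\tilde m$, and set
\[
P_1=\min\{b,\ \Lambda q^{-1}T^{1/4}|\tilde m-m(r)|^2\}.
\]
Otherwise set $P_1=0$.
\item In block $0$, fund $a(r)$. Summing over this block, set
\[
Z_0=T^{-1/2}\sum_t\bigl(y_t-\mu(a(r),r)\bigr),\qquad P_2=\min\{b,\ \kappa T^{-1/4}|Z_0|^2\}.
\]
\item Draw $\iota$. In block $j=1,\dots,J$, fund $a(r)+T^{-1/4}\lambda(r)\xi_j$. Here $\xi_j$ is the scheme of Step 1, evaluated at the statistics
\[
Z_i=T^{-1/2}\sum_{t\in\text{block }i}w(r)\cdot\bigl(y_t-\mu(x_t,r)\bigr).
\]
\item In block $J+1$, fund $a(r)-P_1-P_2$.
\end{enumerate}
All budgets lie in $[0,1]$ for large $T$. The audits last $O(\sqrt T)$ periods, and audit (a) is independent of what follows a pass. Hence
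\begin{equation}\label{eq:W}
W(r,\theta)=\Pr(\text{pass})\Bigl\{a(r)+\frac HT\,\E\Bigl[T^{-1/4}\lambda(r)\sum_j\xi_j-P_1-P_2\Bigr]\Bigr\}+O(T^{-1/2}).
\end{equation}
Here and below, expectations of later variables are conditional on passing. The term in braces is positive. Measure the agent's lie by
\[
h_T=T^{1/4}(\theta-r),\qquad g_T=T^{1/2}\bigl(\mu(a(r),\theta)-\mu(a(r),r)\bigr).
\]

\medskip\noindent\emph{Step 3: The chosen lie is bounded.} Constants in this step may depend on the scheme and on $\kappa,\Lambda,q$. The nearest report yields at least $a(\theta)-CT^{-1/4}$. A report with $|m(\theta)-m(r)|\ge2T^{-1/8}$ passes with probability at most $Ce^{-cT^{1/12}}$, so it is not chosen. The chosen report thus has $T^{-1/4}|h_T|=O(T^{-1/8})$. Comparing it with the nearest report in \eqref{eq:W} gives
\begin{equation}\label{eq:pen}
\E[P_1+P_2]\le CT^{-1/4}(|h_T|+1).
\end{equation}

If $|h_T|$ exceeds a large constant, Chebyshev's inequality shows that $|\tilde m-m(r)|\ge c|\theta-r|$ with probability at least $1/2$ when audit (b) occurs. In that case
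\[
\E P_1\ge c\min\{1,T^{-1/4}|h_T|^2\}.
\]
The right side of \eqref{eq:pen} tends to zero uniformly, so $|h_T|^2\le C(|h_T|+1)$. Hence $|h_T|\le C$.

Similarly, $Z_0$ has mean $(H/T)g_T$ and bounded covariance. So $\E P_2\ge c\min\{1,T^{-1/4}|g_T|^2\}$ when $|g_T|$ is large, and \eqref{eq:pen} gives $|g_T|\le C$. These bounds are uniform in $\theta$. They also imply that the chosen report fails with probability at most $Ce^{-cT^{1/12}}$.

\medskip\noindent\emph{Step 4: The chosen lie vanishes.} Fix $\theta$, and take reports along which $(h_T,g_T)\to(h,g)$. Since $T^{-1/4}g_T=B(\theta)h_T+o(1)$, we have $h\in\ker B(\theta)$. At the budget $x$ used in block $j$, Taylor's theorem gives
\[
\mu(x,\theta)-\mu(x,r)=T^{-1/2}\bigl(g+\lambda\xi_jB_1h+o(1)\bigr),
\]
uniformly over histories. Put $\gamma=w\cdot g$ and $\eta=\lambda\,w\cdot B_1h$.

Given the past, $Z_j$ is a normalized sum of independent, identically distributed variables with uniformly bounded third moments. Its mean tends to $\Delta(\gamma+\eta\xi_j)$, and by \eqref{eq:w} its variance tends to $\Delta$. Apply the central limit theorem block by block, using continuity of the scheme. It shows that $(\iota,Z_1,\dots,Z_J)$ converges in law to the process that defines $G(\eta,\gamma)$.

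By \eqref{eq:w}, $T^{1/4}(a(r)-a(\theta))\to-\nabla a\cdot h=-\lambda\eta$. The fourth-moment bound in \eqref{eq:tails} makes the caps in $P_1$ and $P_2$ negligible. Therefore \eqref{eq:W} gives
\begin{equation}\label{eq:limit}
T^{1/4}\bigl(W-a(\theta)\bigr)\to\lambda\bigl[G(\eta,\gamma)-\eta\bigr]-\Lambda\Delta|Dm(\theta)h|^2-\kappa\Delta^3|g|^2-v(\theta).
\end{equation}
The term $v(\theta)$ collects the sampling variances of $\tilde m$ and $Z_0$. It does not depend on $(h,g)$.

By \eqref{eq:G}, the first term on the right is at most $C_2(|h|^2+|h||g|)$, where $C_2$ depends only on the primitives and the scheme. Given $\kappa$, choose $\Lambda$ so large that, for every $\theta$ and every $(h,g)\ne0$,
\[
C_2\bigl(|h|^2+|h||g|\bigr)<\Lambda\Delta|Dm(\theta)h|^2+\kappa\Delta^3|g|^2 .
\]
This choice does not depend on $q$. The limit in \eqref{eq:limit} is then strictly largest at $(h,g)=0$, which the nearest reports attain. Every limit point of the chosen lies must therefore be zero. By Step 3, $(h_T,g_T)\to0$.

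\medskip\noindent\emph{Step 5: The loss.} Fix $\theta$ and divide the loss at the chosen report by $\sqrt T$. Audit (a), failure, and the periods funded at $a(r)$ contribute $o(1)$. Audit (b) contributes at most $pq^{1/4}+o(1)$. By Step 4 and \eqref{eq:scheme}, blocks $1,\dots,J$ contribute at most $k_0(\theta)(\sqrt2+\varepsilon)+o(1)$. For the last block, \eqref{eq:tails} gives
\[
\sqrt T\,\E P_1^2\le C\Lambda^2q^{-1}\bigl(q^{3/2}+|h_T|^4\bigr),\qquad
\sqrt T\,\E P_2^2\le C\kappa^2\bigl(1+|g_T|^4\bigr),
\]
with $C$ independent of $\kappa,\Lambda,q$. By Step 3, the normalized loss is bounded uniformly in $\theta$ and $T$. We may therefore integrate the pointwise upper limits to obtain
\[
\limsup_T\frac{R_T}{\sqrt T}\le(\sqrt2+\varepsilon)K_0+pq^{1/4}+C\bigl(\Lambda^2q^{1/2}+\kappa^2\bigr).
\]
Let $q\to0$ with $\kappa$ and $\Lambda$ fixed. Then let $\kappa\to0$, and finally $\varepsilon\to0$.
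\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

\begin{proof}
Assumption~\ref{as:id} holds in both cases with budgets $0$ and $1$. In case (i), $B=\beta\ne0$, so the ideal budget is verifiable. Apply Theorem~\ref{thm:bounded} and Proposition~\ref{prop:bench}(ii).

In case (ii), $D\mu=(1,x)$ has rank one, $B_1=(0,1)$, and $\ker B$ consists of the vectors $\phi=v(-\beta,1)$ with $v\in\R$. For such a vector, $\nabla a\cdot\phi=v$ and $\phi^{\top}I\phi=v^2(x-\beta)^2/\sigma^2$. Hence $k=k_0=\sigma$. Apply Theorem~\ref{thm:sharp} and Proposition~\ref{prop:bench}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:timing}}

\begin{proof}
Let $\omega\in[0,1]$ be a limit point of $L_{\lfloor sT\rfloor}/L_T$. Apply \eqref{eq:CS} separately to the periods up to $\lfloor sT\rfloor$ and to those after it. Add the two bounds, use Lemma~\ref{lem:IC}, and divide by $T$. Since $L_T/\sqrt T\to\sqrt2K$, we obtain
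\[
K-\varepsilon\le K\Bigl(\sqrt s\,\omega+\sqrt{1-s}\,\sqrt{1-\omega^2}\Bigr)\qquad\text{for every }\varepsilon>0 .
\]
The expression in parentheses is the inner product of two unit vectors. It must equal one, so the vectors coincide and $\omega=\sqrt s$.
\end{proof}

\end{appendices}

\end{document}
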